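\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\TVFA}{\widetilde{\mathrm{VFA}}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\red}{red}

\begin{document}

\title{Frobenius Endomorphisms of Multi-Valued Fields}
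\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraically closed fields with one valuation and a Frobenius endomorphism $x\mapsto x^q$ are known to be decidable, uniformly in $q$. So are algebraically closed fields with several valuations and no endomorphism. We determine when the two structures can be combined: the uniform theory is decidable exactly when the valuation rings form a chain. In every other configuration, the sets of prime powers cut out by a first order sentence are exactly the Kalm\'ar elementary ones.

The lower bound rests on a formula defining the $\F_q$-linear span of a finite definable set, and the upper bound on an effective form of model completeness. For two independent valuations we also show that the limit theory has no model companion, and that the theory without Frobenius is \Tower-complete in each positive characteristic.
\end{abstract}

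\maketitle

\section{Introduction}

\subsection{Motivation and Background}

A \emph{multi-valued field} is a field together with finitely many valuation rings. We call it \emph{Frobenius} if it has characteristic $p>0$ and is equipped with the map $\sigma(x)=x^q$, for some power $q>1$ of $p$. The language has a predicate for each valuation ring and a function symbol for $\sigma$. When $q$ is fixed this symbol adds nothing. Its role is to let one sentence speak about equations of unbounded degree.

The simplest consequence of our results is this.

\begin{introtheorem}[Corollary \ref{cor:undecidable}]\label{intro:undec}
The class of algebraically closed Frobenius fields with two valuations has an undecidable theory. The same holds for separably closed fields, and it remains true if the characteristic is fixed, or if $q$ is required to be prime.
\end{introtheorem}

This lies at the meeting point of two lines of positive results, which we recall first.

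\subsubsection{The Frobenius without a valuation}
Ax \cite{Ax} showed that the theory of finite fields is decidable. Hrushovski \cite{Hr} extended this to the structures $(\F_p^{\mathrm{alg}},x\mapsto x^q)$; see \cite{SV} for another proof of the underlying estimate. The sentences which hold for all large $q$ form the model companion $\mathrm{ACFA}$ of the theory of difference fields, studied in \cite{CH}. In this sense a large Frobenius is a generic endomorphism.

\subsubsection{One valuation}
The Frobenius multiplies values by $q$, so in the limit it contracts the maximal ideal faster than any power map. Dor and Hrushovski \cite{DH} proved that valued difference fields with this property have a model companion $\TVFA$, and that it is the limit theory of the Frobenius. In characteristic zero the model companion is due to Durhan \cite{Az}. Uniform decidability follows, and Dor and Halevi \cite{DoHa} extended it to separably closed valued fields.

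\subsubsection{Several valuations}
The model theory of fields with several valuations goes back to van den Dries \cite{vdD}. Johnson \cite{JoT,JoB} proved that algebraically closed fields with $n$ arbitrary valuation rings have a decidable theory, and that they have finite burden. They are NIP exactly when the rings form a chain.

\subsubsection{The problem}
It is natural to ask whether the theorems of \cite{DH} and \cite{JoB} have a common generalization. Such a theorem would allow a Frobenius equation over a function field to be studied at several places at once, uniformly in $q$. As far as we know, the question had not been decided even for two places. We answer it for every configuration of valuations.

\subsection{Main Results}

The configuration of finitely many valuation rings is recorded by a finite tree $P$; see \ref{ss:trees}. For each prime power $q$ there is, up to elementary equivalence, one algebraically closed Frobenius field $K_q$ with configuration $P$. The \emph{spectrum} of a sentence $\theta$ is the set $\Sp(\theta)$ of all $q$ with $K_q\models\theta$. Let $\Fr_P$ be the set of sentences true in every $K_q$. Let $\Fr_P^\infty$, the \emph{limit theory}, be the set of sentences true in all but finitely many.

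\begin{introtheorem}[Theorems \ref{thm:chain} and \ref{thm:spectra}, Corollary \ref{cor:undecidable}]\label{intro:main}
Let $P$ be a finite tree.
\begin{enumerate}
\item If $P$ is a chain, then $\Fr_P$ and $\Fr_P^\infty$ are decidable.
\item If $P$ is not a chain, then a set of prime powers is a spectrum if and only if it is Kalm\'ar elementary. The theory $\Fr_P$ is $\Pi^0_1$-complete and $\Fr_P^\infty$ is $\Sigma^0_2$-complete.
\end{enumerate}
\end{introtheorem}

Thus in the second case the limit theory has no recursive axiomatization. There is, for instance, a sentence whose spectrum is the set of twin primes. The Frobenius also ceases to be generic:

\begin{introtheorem}[Theorems \ref{thm:nocomp} and \ref{thm:orbit}]
The limit theory for two independent valuations has no model companion, and no nonprincipal ultraproduct of the $K_q$ is existentially closed for it. The theory of difference fields with two $\omega$-increasing valuations has no model companion either.
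\end{introtheorem}

The same methods determine the complexity of Johnson's theories in positive characteristic. Here no endomorphism is present.

\begin{introtheorem}[Theorem \ref{thm:tower}]\label{intro:tower}
Let $p$ be a prime and let $P$ be a finite tree which is not a chain. The theory of algebraically closed fields of characteristic $p$ with valuations in configuration $P$ is \Tower-complete. In particular it is not elementary recursive.
\end{introtheorem}

We add three comments on the scope of these results.
\begin{itemize}
\item Sentences with a bounded number of quantifier blocks can be decided in elementary time (Theorem \ref{thm:upper}). So the complexity in Theorem \ref{intro:tower} comes from alternation.
\item If $P$ is not a chain, the limit theory admits no reduction to a bounded number of quantifier blocks (Corollary \ref{cor:blocks}).
\item The lower bounds hold for all separably closed fields. The upper bounds are proved only for algebraically closed fields.
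\end{itemize}

\subsubsection{The method}
Let $a$ lie in the maximal ideals of two independent valuations. Since the Frobenius is contracting, each valuation selects one root of $y^q-y=a$. The difference of the two roots is an $\F_q$-linear function of $a$, and it pairs the field nondegenerately with itself. Taking a double annihilator then defines the span of a finite definable set. In this way a bounded number of quantifiers turns a definable set of size $N$ into one of size $q^N$. The same pairing codes all relations on these sets.

For the upper bound we show that when an existential formula fails, the failure is witnessed by finitely many forms of controlled degree. Negating an existential formula therefore costs only a fixed number of exponentials.

\subsubsection{Related work}
For $q=p$, the comparison of Artin--Schreier roots at two valuations is essentially Johnson's argument that two valuations on an NIP field of characteristic $p$ are comparable \cite[Lemma 2.6]{JoD}, which builds on \cite{KSW}. The use of Artin--Schreier covers to produce arbitrary finite patterns goes back to Duret \cite{Du}. Zou \cite{Zou} obtained undecidability of certain pseudofinite difference fields by coding subsets of the fixed field. Kartas \cite{Ka} proved an undecidability theorem for the asymptotic theory of $p$-adic fields. The link between higher order spectra and elementary sets is due to Bennett \cite{Be}. The formula used in Section \ref{s:companion} is modelled on Pheidas's definition of Frobenius orbits in function fields \cite{Ph}.

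\section{Preliminaries}

\subsection{Conventions and Notation}

A valuation ring $\OO_i$ has valuation $v_i$, maximal ideal $\MM_i$ and residue field $k_i$. A bar denotes reduction modulo the maximal ideal, and $\red_i\colon\PP^N(K)\to\PP^N(k_i)$ is the reduction map. The set of products $\OO_1\cdot\OO_2$ is the smallest valuation ring containing $\OO_1$ and $\OO_2$. Two nontrivial valuations are \emph{independent} if this ring is the whole field. Both $\MM_i$ and its complement are existentially definable from the predicate $\OO_i$.

The \emph{degree} of a constructible set is the sum of the degrees of the irreducible components of its closure. We use the B\'ezout inequality, and the fact that linear projection does not raise the degree of a variety \cite{He}. We write $Z(h)$ for the zero set of a tuple $h$ of forms.

\subsection{Trees of Valuations}\label{ss:trees}

We follow \cite{JoB}. A \emph{tree} is a finite poset $P$ with a least element $\bot$, in which the elements below any given one form a chain. The language $\LL_P$ is the language of rings with a unary predicate $\OO_\pi$ for each $\pi\in P$. The theory $T_P$ says that $K$ is an algebraically closed field, that the $\OO_\pi$ are distinct valuation rings, and that
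\[
\OO_\bot=K,\qquad \OO_{\pi\wedge\pi'}=\OO_\pi\cdot\OO_{\pi'}.
\]
Every algebraically closed multi-valued field becomes a model of some $T_P$ once the products of its valuation rings are named.

\begin{fact}[Johnson]\label{fact:johnson}
\leavevmode
\begin{enumerate}
\item Let $\pi_1,\dots,\pi_n$ be the minimal elements of $P\setminus\{\bot\}$ and let $P_i=\{\pi:\pi\geq\pi_i\}$. In a model of $T_P$ the rings $\OO_i=\OO_{\pi_i}$ are nontrivial and pairwise independent. The images of the rings $\OO_\pi$, $\pi\in P_i$, make $k_i$ a model of $T_{P_i}$.
\item For each prime $p$, the theory $T_{P,p}$ of models of $T_P$ of characteristic $p$ is consistent and complete.
\item Let $K$ be algebraically closed, with pairwise independent nontrivial valuations $v_1,\dots,v_n$. Let $Z$ be an irreducible variety over $K$, and let $U_i\subseteq Z(K)$ be nonempty and $v_i$-open. Then $U_1\cap\dots\cap U_n$ is Zariski dense in $Z$.
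\end{enumerate}
\end{fact}

Parts (1) and (2) are in \cite{JoB}. For (2), the theory of a model is determined by its algebraic part, and every valuation is trivial on $\F_p^{\mathrm{alg}}$. In (3), nonemptiness for affine $Z$ is \cite[Theorem 11.3.1]{JoT}; see also \cite[Fact 2.1]{JoB}. Each $U_i$ is Zariski dense, so one can apply this to every nonempty affine open subset of $Z$.

For a power $q>1$ of $p$, we let $K_q$ be a model of $T_{P,p}$ expanded by $\sigma(x)=x^q$.

\subsection{Contracting Endomorphisms}

Let $\sigma$ be an endomorphism of a field. A valuation with ring $\OO$ is \emph{$\omega$-increasing} for $\sigma$ if $\sigma^{-1}(\OO)=\OO$ and $v(\sigma x)>n\,v(x)$ for all $n\in\mathbf N$ and all nonzero $x\in\MM$.

\begin{fact}[Dor--Hrushovski \cite{DH}]\label{fact:dh}
\leavevmode
\begin{enumerate}
\item The theory of algebraically closed Frobenius fields with one nontrivial valuation is decidable. Their limit theory is $\TVFA$, which is also decidable.
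\item In $\TVFA$ the value group is stably embedded, and its induced structure is that of a pure nonzero ordered vector space over $\mathbf Q(\sigma)$.
\item Every difference field with an $\omega$-increasing valuation embeds in a model of $\TVFA$. In such a model, for every $u\in\MM$ there is $y\in\MM$ with $\sigma y-y=u$.
\end{enumerate}
\end{fact}

In (3) one first passes to the perfect inversive hull. The last assertion is a case of transformal Henselianity.

\subsection{Complexity}

Put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. An algorithm runs in \emph{elementary time} if, for some fixed $k$, it takes at most $\exp_k(n)$ steps on inputs of size $n$. A set of natural numbers is \emph{(Kalm\'ar) elementary} if it is decidable in elementary time; we write numbers in unary. A composition of a fixed number of such algorithms runs in elementary time.

The class \Tower{} consists of the problems decidable in time $\exp_{e(n)}(1)$ for some elementary function $e$. Completeness refers to many-one reductions in elementary time \cite{Sc}.

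We allow formulas to contain constants from a finite field $\F$. The \emph{size} of such a formula is its length plus $|\F|$.

\begin{fact}[\cite{He,FGM}]\label{fact:acf}
Given a finite field $\F$ and a ring formula with constants from $\F$, one can compute in elementary time a quantifier free formula equivalent to it in all algebraically closed fields containing $\F$.
\end{fact}

The next statement is the usual description of a computation by its tableau, as in the theorems of Trakhtenbrot and Fagin; see \cite[Chapter 9]{Li}. The sentence says that a linear order with initial segment $U$ indexes the cells and times of an accepting run, whose input occupies $U$.

\begin{fact}\label{fact:tableau}
From a Turing machine $M$ one can compute in elementary time a sentence $\psi_M$, in a finite relational language with a unary symbol $U$, such that for all $n\geq1$:
\begin{enumerate}
\item If $\psi_M$ has a finite model with $|U|=n$, then $M$ accepts $n$.
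\item If $M$ accepts $n$ within $N$ steps, then every finite set with more than $N+n$ elements, with any $n$-element subset as $U$, expands to a model of $\psi_M$.
\end{enumerate}
\end{fact}

\section{Defining Linear Spans}\label{s:span}

Throughout this section $K$ is a separably closed field of characteristic $p$ with two independent nontrivial valuations, and $\sigma(x)=x^q$. None of the formulas we write down depends on $K$ or on $q$.

\subsection{Comparing Two Roots}

Put
\[
J=\MM_1\cap\MM_2,\qquad H=\{\sigma y-y: y\in J\}.
\]
These are definable $\F_q$-subspaces of $K$.

Let $a\in J$. The roots of the separable polynomial $Y^q-Y-a$ form a coset of $\F_q$ in $K$. They lie in $\OO_i$, and their residues lie in $\F_q$. Hence exactly one root $r_i(a)$ lies in $\MM_i$. By uniqueness, $r_i$ is $\F_q$-linear.

\begin{defn}
Let $\tau\colon J\to\F_q$ be the linear map $\tau(a)=r_1(a)-r_2(a)$. Its kernel is $H$.
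\end{defn}

\begin{lem}\label{lem:separate}
Let $a_1,\dots,a_d\in K$ be linearly independent over $\F_q$, and let $S\subseteq\{1,\dots,d\}$. There is $z\neq0$ such that $za_j\in H$ if and only if $j\in S$.
\end{lem}

\begin{proof}
After adding one more independent element, whose index is not put in $S$, the condition $z\neq0$ is automatic. Let $I$ be the set of $z$ with $za_j\in J$ for all $j$. It is an $\F_q$-subspace of $K$, and it is the intersection of a $v_1$-neighborhood and a $v_2$-neighborhood of $0$. It suffices to show that the linear map
\[
I\to\F_q^d,\qquad z\mapsto(\tau(za_1),\dots,\tau(za_d))
\]
is onto.

If it is not, some nonzero linear form $(\lambda_1,\dots,\lambda_d)$ vanishes on its image. Then $a=\sum\lambda_ja_j$ is nonzero and $\tau(za)=0$ for all $z\in I$. By the approximation theorem for independent valuations, we can choose $y$ as close as we like to $0$ for $v_1$ and to $1$ for $v_2$. Then $y^q-y$ is close to $0$ for both valuations. So we can arrange that $y\in\MM_1$, that $y-1\in\MM_2$, and that $z=(y^q-y)/a$ lies in $I$. Now $r_1(za)=y$ and $r_2(za)=y-1$. Hence $\tau(za)=1$, a contradiction.
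\end{proof}

\subsection{Spans and Relations}

\begin{prop}\label{prop:span}
Let $A\subseteq K$ be finite and let $b\in K$. Then $b$ lies in the $\F_q$-span of $A$ if and only if
\[
\forall z\,(zA\subseteq H\rightarrow zb\in H).
\]
\end{prop}

\begin{proof}
The condition is necessary because $H$ is a subspace. If $b$ is outside the span, apply Lemma \ref{lem:separate} to a basis of the span together with $b$. This gives $z$ with $zA\subseteq H$ and $zb\notin H$.
\end{proof}

\begin{lem}\label{lem:reciprocals}
Let $A\subseteq K$ be finite. For all but finitely many $c\in K$, the elements $1/(c+a)$, $a\in A$, are defined and linearly independent over $\F_q$.
\end{lem}

\begin{proof}
There are finitely many nontrivial $\F_q$-linear combinations of the rational functions $1/(X+a)$. Each has a pole, so it is nonzero and has finitely many zeros.
\end{proof}

For $c=(c_0,\dots,c_r)\in K^{r+1}$ let $R_c\subseteq K^r$ be the relation defined by
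\[
\exists w\in H\ \ w\cdot(c_0+c_1x_1+\dots+c_rx_r)=1.
\]

\begin{prop}\label{prop:relations}
Let $A\subseteq K$ be finite. Every subset $R$ of $A^r$ has the form $R_c\cap A^r$.
\end{prop}

\begin{proof}
Since $K$ is infinite, there is a linear form $l(x)=c_1x_1+\dots+c_rx_r$ which is injective on $A^r$. By Lemma \ref{lem:reciprocals}, choose $c_0$ so that the elements $1/(c_0+l(a))$, $a\in A^r$, are linearly independent. By Lemma \ref{lem:separate} there is $z\neq0$ such that $z/(c_0+l(a))\in H$ exactly when $a\in R$. The tuple $(c_0/z,\dots,c_r/z)$ has the required property.
\end{proof}

\section{Simulating Elementary Computations}

We now iterate Proposition \ref{prop:span} to obtain very large finite sets, and use Proposition \ref{prop:relations} to describe computations on them.

\begin{lem}\label{lem:large}
There are formulas $\alpha_k(x;c_1,\dots,c_k)$, computable from $k$ in elementary time, with the following properties in every field as in Section \ref{s:span}.
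\begin{enumerate}
\item For all parameters, $\alpha_k$ defines a finite set.
\item For some parameters, this set has at least $\exp_k(q)$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha_0(x)$ be $\sigma x=x$. Let $\alpha_{k+1}(x)$ be
\[
\forall z\,\Bigl[\forall a\,\forall w\,\bigl(\alpha_k(a)\wedge w\cdot(c_{k+1}+a)=1\rightarrow zw\in H\bigr)\rightarrow zx\in H\Bigr].
\]
Suppose that $\alpha_k$ defines the finite set $A$. By Proposition \ref{prop:span}, the formula $\alpha_{k+1}$ defines the span of those elements $1/(c_{k+1}+a)$, $a\in A$, which are defined. This span is finite. By Lemma \ref{lem:reciprocals} it has $q^{|A|}$ elements for suitable $c_{k+1}$.
\end{proof}

\begin{prop}\label{prop:simulate}
From a Turing machine $M$ and a number $k$ one can compute in elementary time a sentence $\theta_{M,k}$ with the following properties. Let $K$ be a separably closed field of characteristic $p$ with two incomparable valuation rings, and let $\sigma(x)=x^q$.
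\begin{enumerate}
\item If $K\models\theta_{M,k}$, then $M$ accepts $q$.
\item If $M$ accepts $q$ within $\exp_k(q)$ steps, then $K\models\theta_{M,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} Assume that the two valuations are independent. Let $B$ be the set defined by $\alpha_{k+2}(x)\vee\sigma x=x$. Starting from the sentence $\psi_M$ of Fact \ref{fact:tableau}, restrict all quantifiers to $B$ and replace $U(x)$ by $\sigma x=x$. Replace each other relation symbol by a relation $R_c$ of the same arity, with its own tuple $c$ of new variables. Finally, quantify existentially over these tuples and over the parameters of $\alpha_{k+2}$.

If the resulting sentence holds, then by Lemma \ref{lem:large}(1) there is a finite model of $\psi_M$ with $|U|=q$. So $M$ accepts $q$. Conversely, suppose $M$ accepts $q$ within $\exp_k(q)$ steps. Choose the parameters so that
\[
|B|\geq\exp_{k+2}(q)>\exp_k(q)+q.
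\]
Then $(B,\F_q)$ expands to a model of $\psi_M$. By Proposition \ref{prop:relations}, each relation of this model is the trace of some $R_c$. So the sentence holds.

\textbf{Step 2.} In general, let $\OO=\OO_1\cdot\OO_2$. This is a definable valuation ring, and it properly contains $\OO_1$ and $\OO_2$. Its residue field is separably closed, and the images of $\OO_1$ and $\OO_2$ in it are nontrivial and independent. The map $\sigma$ induces $x\mapsto x^q$ on it. Let $\theta_{M,k}$ say that this residue field satisfies the sentence of Step 1.
\end{proof}

\section{Effective Model Completeness}

The theories $T_P$ are model complete \cite{JoB}. In this section we give a proof in positive characteristic which comes with an elementary bound.

\subsection{Equations for the Reduction of a Variety}

Let $K$ be an algebraically closed field with a valuation ring $\OO$. A form over $\OO$ is \emph{primitive} if its reduction is nonzero.

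\begin{fact}[{\cite[II.8]{Mu}}]\label{fact:reduction}
Let $Z\subseteq\PP^N$ be closed and irreducible of dimension $d$. Then $\red(Z)$ is closed of dimension $d$. If $g$ is a primitive form, then $\red(Z(g))=Z(\bar g)$.
\end{fact}

\begin{lem}\label{lem:equations}
Let $Z\subseteq\PP^N$ be closed of degree at most $\delta$, where $\delta\geq1$, and put $\rho=\binom{N+\delta}{N}$. There is a $\rho$-tuple $h$ of forms of degree $\delta$ over $\OO$, vanishing on $Z$, such that $Z(\bar h)=\red(Z)$.
\end{lem}

\begin{proof}
The reductions of the forms of degree $\delta$ over $\OO$ which vanish on $Z$ make up a vector space of dimension at most $\rho$. Choose $h$ so that $\bar h$ spans it. Clearly $\red(Z)\subseteq Z(\bar h)$. Given $z\notin\red(Z)$, we must find one such form whose reduction does not vanish at $z$.

Suppose first that $Z$ is irreducible, of dimension $d$. The linear forms vanishing at $z$ have no common zero on $\red(Z)$, which has dimension $d$. So $d+1$ general ones $\bar l_0,\dots,\bar l_d$ have no common zero there. Choose a further linear form with $\bar l_{d+1}(z)\neq0$, and lift all of them to $\OO$. Then $l_0,\dots,l_d$ have no common zero on $Z$. Therefore
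\[
l=(l_0:\dots:l_{d+1})\colon Z\to\PP^{d+1}
\]
is a finite morphism which commutes with reduction. Its image is a hypersurface, with a primitive equation $g$ of degree at most $\deg Z$. By Fact \ref{fact:reduction} we have $Z(\bar g)=\bar l(\red Z)$, and this set omits the point $(0:\dots:0:1)=\bar l(z)$. So $g(l_0,\dots,l_{d+1})$ vanishes on $Z$, and its reduction does not vanish at $z$.

For general $Z$, multiply the forms obtained for its components. Then multiply by a power of a coordinate not vanishing at $z$, to make the degree exactly $\delta$.
\end{proof}

\subsection{Certificates of Unsolvability}

\begin{lem}\label{lem:certificate}
Let $K$ be algebraically closed, with pairwise independent nontrivial valuations $v_1,\dots,v_n$. Let $V\subseteq\PP^N(K)$ be constructible of degree at most $\delta$, and let $W_i\subseteq\PP^N(k_i)$ be arbitrary subsets. The following are equivalent.
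\begin{enumerate}
\item There is no $z\in V$ with $\red_i(z)\in W_i$ for all $i$.
\item There are $\rho$-tuples $h_i$ of forms of degree $\delta$ over $\OO_i$, for $i=1,\dots,n$, such that
\begin{enumerate}
\item[(a)] $V\subseteq Z(h_1)\cup\dots\cup Z(h_n)$, and
\item[(b)] $Z(\bar h_i)\cap W_i=\varnothing$ for each $i$.
\end{enumerate}
\end{enumerate}
If $V$ is defined over a finite field $\F$, the forms in \textup{(2)} can be taken over the extension $\F'$ of $\F$ of degree $\delta!$.
\end{lem}

\begin{proof}
Assume (2) and let $z\in V$. By (a) we have $h_i(z)=0$ for some $i$. By (b) it follows that $\red_i(z)\notin W_i$.

Assume (1), and let $Z$ be a component of the closure of $V$. The set $U_i=\{z\in Z:\red_i(z)\in W_i\}$ is $v_i$-open, because the fibers of $\red_i$ are open. The set $V$ contains a dense Zariski open subset of $Z$. So by Fact \ref{fact:johnson}(3) and assumption (1), some $U_i$ is empty. Let $Z_i$ be the union of the components for which $U_i$ is empty. The $Z_i$ cover $V$ and have degree at most $\delta$, and $\red_i(Z_i)$ misses $W_i$. Apply Lemma \ref{lem:equations} to $Z_i$ and $\OO_i$ to obtain $h_i$.

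Suppose that $V$ is defined over $\F$. The Galois group of $\F$ permutes the at most $\delta$ components, so each $Z_i$ is defined over $\F'$. The space of forms of degree $\delta$ vanishing on $Z_i$ then has a basis over $\F'$ in reduced echelon form. Every member of this space with coefficients in $\OO_i$ is an $\OO_i$-combination of the basis. So the basis, padded with zeros, can serve as $h_i$ in the proof of Lemma \ref{lem:equations}.
\end{proof}

\subsection{The Algorithm}

A finite subfield $\F$ of $K$ is trivially valued. We may therefore regard it as a subfield of each residue field.

\begin{prop}\label{prop:negate}
Fix a tree $P$. Each of the following tasks can be carried out in elementary time, for $\LL_P$-formulas with constants from a finite field $\F$.
\begin{enumerate}
\item Given an existential formula $\varphi(x)$, find an existential formula equivalent to $\neg\varphi(x)$ in all models of $T_P$ containing $\F$.
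\item Given an existential sentence, find its truth value, which is the same in all such models.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|P|$. If $P=\{\bot\}$, this is Fact \ref{fact:acf}. Otherwise we use the notation of Fact \ref{fact:johnson}(1).

\textbf{Step 1.} \emph{A normal form.} Write $\varphi(x)$ as a disjunction of formulas
\[
\exists y\,\bigl(\psi(x,y)\wedge\omega_1(x,y)\wedge\dots\wedge\omega_n(x,y)\bigr).
\]
Here $\psi$ is a conjunction of polynomial equations and inequations, and $\omega_i$ is a conjunction of conditions $f\in\OO_\pi$ and $f\notin\OO_\pi$ with $\pi\in P_i$. A conjunction of existential formulas is existential, so we may treat each disjunct separately.

Let $f_1,\dots,f_m$ be the polynomials occurring in the $\omega_i$. For $\pi\in P_i$, whether $u\in\OO_\pi$ depends only on $\red_i(u)\in\PP^1(k_i)$. Indeed, it holds exactly when $\red_i(u)$ is finite and lies in the image of $\OO_\pi$. Let $s\colon(\PP^1)^m\to\PP^N$ be the Segre embedding, where $N=2^m-1$. It is injective and commutes with reduction. Put
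\[
V_x=\{s(f_1(x,y),\dots,f_m(x,y)):\psi(x,y)\}\subseteq\mathbf A^N\subseteq\PP^N.
\]
Our disjunct then says that some $z\in V_x$ satisfies $\red_i(z)\in W_i$ for all $i$. Here $W_i\subseteq\PP^N(k_i)$ is defined by an existential $\LL_{P_i}$-formula without parameters, which is read off from $\omega_i$.

\textbf{Step 2.} \emph{A degree bound.} By Fact \ref{fact:acf}, compute a quantifier free definition of $V_x$. Suppose it uses $r$ polynomials, of degree at most $D\geq1$. Then $V_x$ is a union of cells, each specified by the set $S$ of those polynomials which vanish on it. The closure of a cell is a union of components of the zero set of $S$, so it has degree at most $D^{|S|}$. Hence $\deg V_x\leq\delta=(1+D)^r$ for every $x$.

\textbf{Step 3.} \emph{Negation.} By Lemma \ref{lem:certificate}, the disjunct fails exactly when there exist coefficients in $\OO_i$ for tuples $h_i$ satisfying (a) and (b). Condition (a) is a ring formula in $x$ and these coefficients. We make it quantifier free by Fact \ref{fact:acf}.

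For each $i$, condition (b) is the negation of an existential $\LL_{P_i}$-formula in the coefficients of $\bar h_i$. By induction we can replace it by an existential formula about $k_i$. This translates into an existential formula about $K$, by letting the variables range over $\OO_i$. Equations and inequations in $k_i$ become conditions $g\in\MM_i$ and $g\notin\MM_i$, which are both existential. The predicates of $\LL_{P_i}$ pull back to the predicates $\OO_\pi$. This proves (1).

\textbf{Step 4.} \emph{Sentences.} If there are no free variables, then $V$ is defined over $\F$. List all candidates $h_1,\dots,h_n$ over the field $\F'$ of Lemma \ref{lem:certificate}. For each of them, test (a) by Fact \ref{fact:acf} and test (b) by the inductive hypothesis. The disjunct is false exactly when some candidate passes. This proves (2).

The number of disjuncts, the numbers $N$, $\delta$, $\rho$ and $|\F'|$, and the number of candidates are all bounded by elementary functions of the input size. Calls to Fact \ref{fact:acf} and to the algorithms for the $P_i$ are nested to a bounded depth. So the running time is elementary.
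\end{proof}

\begin{thm}\label{thm:upper}
For each tree $P$ there are a constant $c$ and an algorithm with the following property. Given a prime $p$ and a prenex $\LL_P$-sentence of length $\ell$ with $m$ quantifier blocks, it decides whether the sentence follows from $T_{P,p}$ in time $\exp_{c(m+1)}(\ell+p)$.
\end{thm}

\begin{proof}
Work from the innermost block outwards, keeping the formula existential. An existential block requires no work. A universal block $\forall y\,\varphi$ is rewritten as $\neg\exists y\,\neg\varphi$, which takes two applications of Proposition \ref{prop:negate}(1). At the end apply Proposition \ref{prop:negate}(2).
\end{proof}

\section{The Dichotomy}

\subsection{Chains}

A chain of valuations amounts to one valuation with extra structure on its value group. This case therefore follows from the results of \cite{DH}.

\begin{thm}\label{thm:chain}
If $P$ is a chain, then $\Fr_P$ and $\Fr_P^\infty$ are decidable.
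\end{thm}

\begin{proof}
The case $P=\{\bot\}$ is \cite{Hr}. Otherwise let $\OO$ be the smallest of the valuation rings, and let $\LL_0$ be the language of difference fields with a predicate for $\OO$. Let $T_0$ be the common $\LL_0$-theory of the $K_q$. It is decidable by Fact \ref{fact:dh}(1). Let $T$ consist of $T_0$, $T_P$ and the axioms $\sigma^{-1}(\OO_\pi)=\OO_\pi$. Every $K_q$ is a model of $T$.

\textbf{Claim.} Two models of $T$ with elementarily equivalent $\LL_0$-reducts are elementarily equivalent.

The reducts are elementarily equivalent to an ultraproduct of reducts of the $K_q$. If the ultrafilter is principal, then $\sigma$ is a fixed power of the Frobenius, and Fact \ref{fact:johnson}(2) applies. Otherwise the reducts are models of $\TVFA$. The remaining predicates then correspond to a strictly increasing chain of $\sigma$-stable convex subgroups of the value group $\Gamma$. These are $\mathbf Q(\sigma)$-subspaces, since each element of $\mathbf Q(\sigma)$ is bounded by a power of $\sigma$.

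After choosing complements, $\Gamma$ with this chain is a lexicographic product of a fixed number of nonzero ordered vector spaces. Its theory is therefore the same in both models. As usual, we may take the two models to be saturated of the same cardinality, and identify their $\LL_0$-reducts. Some automorphism of the ordered vector space $\Gamma$ carries one chain to the other. By Fact \ref{fact:dh}(2) it extends to an automorphism of the reduct; see \cite[Appendix]{CH}. This proves the claim.

By compactness, every sentence is equivalent modulo $T$ to an $\LL_0$-sentence. Since $T$ is recursively axiomatized, we can find one by searching through proofs. The two sentences have the same spectrum, and Fact \ref{fact:dh}(1) finishes the proof.
\end{proof}

\subsection{Trees Which Are Not Chains}

In this subsection $P$ is not a chain. We fix two incomparable elements of $P$, and use the corresponding predicates in the sentences $\theta_{M,k}$.

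\begin{thm}\label{thm:spectra}
A set of prime powers is a spectrum if and only if it is elementary.
\end{thm}

\begin{proof}
Suppose $M$ decides the set $S$ in time $\exp_k(n)$. Then $S=\Sp(\theta_{M,k})$ by Proposition \ref{prop:simulate}.

Conversely, let $\theta$ be a prenex sentence with $m$ quantifier blocks. Given $q$, replace each term $\sigma(x)$ by a product of $q$ copies of $x$. The result is an $\LL_P$-sentence with $m$ blocks, whose length is polynomial in $q$. By Theorem \ref{thm:upper}, membership of $q$ in $\Sp(\theta)$ is decidable in time $\exp_{c(m+1)+1}(q)$ for all large $q$.
\end{proof}

\begin{cor}\label{cor:undecidable}
Let $\mathcal Q$ be the set of all prime powers, the set of all primes, or the set of powers of a fixed prime.
\begin{enumerate}
\item The set of sentences true in $K_q$ for all $q\in\mathcal Q$ is $\Pi^0_1$-complete.
\item The set of sentences true in $K_q$ for all but finitely many $q\in\mathcal Q$ is $\Sigma^0_2$-complete.
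\item The theory of algebraically closed Frobenius fields with two valuations and $q\in\mathcal Q$ is undecidable. The same holds for separably closed fields.
\end{enumerate}
\end{cor}

\begin{proof}
The relation $K_q\models\theta$ is decidable by Theorem \ref{thm:upper}. So the first set is $\Pi^0_1$ and the second is $\Sigma^0_2$.

Given a machine $N$, let $M$ accept $n$ when $N$ has not halted after $n$ steps. We can compute $k$ such that $M$ runs in time $\exp_k(n)$. Then $\theta_{M,k}$ holds for all $q\in\mathcal Q$ exactly when $N$ never halts. This proves (1). For (3), use the sentence which says that $\theta_{M,k}$ holds if the two valuation rings are incomparable.

For (2), recall that it is $\Sigma^0_2$-complete to decide whether a machine $N$ enumerates a finite set. Let $M$ accept $n$ when $N$ produces no new element at any step between $\sqrt n$ and $n$. If the set is finite, then $M$ accepts all large $n$. If it is infinite, then $M$ rejects infinitely many $q\in\mathcal Q$, because $\mathcal Q$ meets $[j,j^2]$ for all large $j$. Again we pass to $\theta_{M,k}$ for a suitable computable $k$.
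\end{proof}

\begin{cor}\label{cor:blocks}
For every $m$ there is a sentence which is not equivalent, modulo $\Fr_P^\infty$, to any prenex sentence with at most $m$ quantifier blocks.
\end{cor}

\begin{proof}
By the proof of Theorem \ref{thm:spectra}, there is $k$ such that each of these prenex sentences has a spectrum decidable in time $\exp_k(q)$ for large $q$. The same holds for every set which differs from such a spectrum by a finite set. By the time hierarchy theorem, there is an elementary set $S$ of positive integers which no algorithm decides in time $\exp_{k+2}(n)$ for all large $n$. Take a sentence with spectrum $\{2^n:n\in S\}$.
\end{proof}

\begin{thm}\label{thm:tower}
For every prime $p$, the theory $T_{P,p}$ is \Tower-complete.
\end{thm}

\begin{proof}
It belongs to \Tower{} by Theorem \ref{thm:upper}. Let $M$ decide a problem in time $\exp_{e(n)}(1)$, with $e$ elementary. For an input $w$, let $M_w$ be the machine which erases its tape, writes $w$, and then runs $M$. On input $p$ it halts within $\exp_k(p)$ steps, where $k=e(|w|)+|w|+k_0$ and $k_0$ is a constant. By Proposition \ref{prop:simulate}, the machine $M$ accepts $w$ exactly when $K_p\models\theta_{M_w,k}$. Replacing $\sigma(x)$ by $x^p$ gives a reduction to $T_{P,p}$ in elementary time.
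\end{proof}

\begin{rem}
Having characteristic $p$ and two incomparable valuation rings is expressed by one sentence. So for $n\geq2$, the decidable theory of all algebraically closed fields with $n$ valuation rings is not elementary recursive either.
\end{rem}

\section{Nonexistence of a Model Companion}\label{s:companion}

From now on there are two valuations, and they are independent in the fields $K_q$. We write $\Fr^\infty$ for the limit theory. By Corollary \ref{cor:blocks} it is not model complete. This leaves open whether some model complete theory has the same universal consequences. We show that none does.

\subsection{A Universal Formula for Orbits}

A \emph{doubly contracting field} is a difference field with two $\omega$-increasing valuations. Nonprincipal ultraproducts of the $K_q$ are examples. In a doubly contracting field, and in each $K_q$, every nonzero element fixed by $\sigma$ is a unit for both valuations.

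Call an element \emph{large} if it lies outside $\OO_1\cup\OO_2$. Put
\[
u_a=\frac1{s-a}-\frac1{t-a}.
\]
If $s$ and $t$ are large and $\sigma a=a$, then $u_a\in\MM_1\cap\MM_2$.

\begin{defn}
Let $\Phi(s,t)$ say that $s$ and $t$ are large and that
\[
\forall a\,\forall y\,\bigl(\sigma a=a\ \wedge\ \sigma y-y=u_a\ \wedge\ y\in\MM_1\ \rightarrow\ y\in\MM_2\bigr).
\]
After clearing denominators, this is a universal formula.
\end{defn}

\begin{lem}\label{lem:orbit}
Let $t$ be a large element of some $K_q$ or of a doubly contracting field. Then $\Phi(\sigma^nt,t)$ and $\Phi(t,\sigma^nt)$ hold for all $n\geq0$.
\end{lem}

\begin{proof}
The formula $\Phi$ is symmetric, as one sees by replacing $y$ with $-y$. So let $s=\sigma^nt$, and let $\sigma a=a$. The element
\[
y_0=\sum_{j=0}^{n-1}\frac1{\sigma^jt-a}
\]
lies in $\MM_1\cap\MM_2$ and satisfies $\sigma y_0-y_0=u_a$. If $y\in\MM_1$ solves the same equation, then $y-y_0$ is fixed by $\sigma$ and lies in $\MM_1$. Hence $y=y_0$.
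\end{proof}

\subsection{The Limit Theory}

No existential formula which implies $\Phi$ can hold of all these pairs.

\begin{prop}\label{prop:existential}
Let $\chi(s,t)$ be an existential formula. There are $c$ and $q_0$ with the following property. If $q\geq q_0$, if $\chi$ implies $\Phi$ in $K_q$, and if $K_q\models\chi(\sigma^nt_0,t_0)$ for some $t_0$, then $n\leq c$.
\end{prop}

\begin{proof}
Treating disjuncts separately, we may assume that $\chi$ is
\[
\exists b\,\bigl((s,t,b)\in X\wedge\omega_1\wedge\omega_2\bigr).
\]
Here $X$ is given by difference equations and inequations, and $\omega_i$ is a conjunction of conditions $f\in\OO_i$ and $f\notin\OO_i$. In $K=K_q$, the condition $\omega_i$ is $v_i$-open and $X$ is a locally closed set defined over $\F_p$. By the B\'ezout inequality, $\deg X\leq q^c$ for some $c$ independent of $q$. Choose $q_0$ so that $2^q>q^c$ for $q\geq q_0$.

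Let $x=(\sigma^nt_0,t_0,b)$ be a witness, and let $Z$ be an irreducible component of $X$ through $x$. Note that $t_0$ is large, because $\chi$ implies $\Phi$.

\textbf{Claim.} The projection of $Z$ to the $(s,t)$-plane is not dominant.

Suppose that it is. Let $E$ be the relative separable closure of $K(s,t)$ in $K(Z)$. The degree $[E:K(s,t)]$ is the number of components of a general fiber of the projection. So it is at most $q^c$.

Assume first that $Y^q-Y-u_a$ has a root $y$ in $K(Z)$ for every $a\in\F_q$. Then $y+y^p+\dots+y^{q/p}$ is a root of $Y^p-Y-u_a$. Every nontrivial $\F_p$-combination of the $u_a$ has a simple pole along some line $t=a$. It is therefore not of the form $g^p-g$ with $g\in K(s,t)$. Artin--Schreier theory gives $[E:K(s,t)]\geq p^q>q^c$, which is impossible.

So we can fix $a\in\F_q$ for which there is no root in $K(Z)$. The equation $y^q-y=u_a$ defines an \'etale $\F_q$-torsor over the open part of $Z$ where $s,t\neq a$. Let $y_0\in\MM_1$ be a root over $x$, and let $Z'$ be an irreducible component of the torsor through $(x,y_0)$. Since $Z'$ has degree greater than one over $Z$, it is stable under translation by some nonzero $g\in\F_q$.

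The $v_1$-open subset of $Z'$ defined by $\omega_1\wedge y\in\MM_1$ contains $(x,y_0)$. The $v_2$-open subset defined by $\omega_2\wedge y\notin\MM_2$ contains $(x,y_0)$ or $(x,y_0+g)$. By Fact \ref{fact:johnson}(3) the two sets meet. At a common point $\chi$ holds and $\Phi$ fails. This proves the claim.

The closure of the projection of $Z$ is thus a proper irreducible subvariety of the plane. It is defined over $\F_p^{\mathrm{alg}}$, has degree at most $q^c$, and contains $(t_0^{q^n},t_0)$. A large element is transcendental over $\F_p$. So this subvariety is the curve $s=t^{q^n}$, and $q^n\leq q^c$.
\end{proof}

\begin{thm}\label{thm:nocomp}
Let $T_\forall$ be the set of universal consequences of $\Fr^\infty$. No $\aleph_1$-saturated model of $T_\forall$ with a large element is existentially closed. Hence no nonprincipal ultraproduct of the $K_q$ is existentially closed, and $\Fr^\infty$ has no model companion.
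\end{thm}

\begin{proof}
Suppose that $K$ is such a model and is existentially closed. Then every pair satisfying the universal formula $\Phi$ satisfies an existential formula $\chi$ with $T_\forall\vdash\chi\rightarrow\Phi$. There are countably many such $\chi$, and they are closed under disjunction. By saturation, a single $\chi$ works for all pairs.

The sentence $\forall s\,\forall t\,(\chi\rightarrow\Phi)$ holds in $K_q$ for all large $q$. On the other hand, for each $n$ Lemma \ref{lem:orbit} is a universal sentence true in every $K_q$, hence in $K$. So $K\models\exists t\,\chi(\sigma^nt,t)$. The negation of this sentence is then not in $T_\forall$, so the sentence holds in $K_q$ for infinitely many $q$. For $n>c$ this contradicts Proposition \ref{prop:existential}.

A nonprincipal ultraproduct of the $K_q$ is $\aleph_1$-saturated and has a large element. A model companion would have an $\aleph_1$-saturated model extending it, and that model would be existentially closed.
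\end{proof}

\subsection{Doubly Contracting Fields}

Finally we consider the class of all doubly contracting fields, which is the direct analogue of the class treated in \cite{DH}. The characteristic is now arbitrary.

\begin{thm}\label{thm:orbit}
Let $K$ be existentially closed among doubly contracting fields, and let $t\in K$ be large. Then $\sigma$ is an automorphism of $K$, and $\Phi(s,t)$ defines the set $\{\sigma^nt:n\in\mathbf Z\}$. Hence the theory of doubly contracting fields has no model companion.
\end{thm}

\begin{proof}
The direct limit of $K$ along $\sigma$ is a doubly contracting field on which $\sigma$ is onto. So $\sigma$ is onto on $K$. By Lemma \ref{lem:orbit}, the formula holds on the orbit of $t$. The elements $\sigma^jt$ are distinct, since their values are. Let $s$ be large and outside the orbit. We construct an extension of $K$ in which $\Phi(s,t)$ fails.

Let $L=K(a)$ with $a$ transcendental and $\sigma a=a$, and give $L$ the Gauss extension of each valuation. Then $L$ is doubly contracting, and $u=u_a$ lies in both maximal ideals. By Fact \ref{fact:dh}(3), for $i=1,2$ there is an $\omega$-increasing extension $\Omega_i$ of $(L,v_i)$ whose maximal ideal contains an element $y_i$ with $\sigma y_i=y_i+u$.

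\textbf{Claim.} Each $y_i$ is transcendental over $L$.

Otherwise let $Q$ be its monic minimal polynomial. Since $\sigma$ is an automorphism of $L$, the polynomial $Q^\sigma$ is the minimal polynomial of $y_i+u$. Thus $Q^\sigma(Y)=Q(Y-u)$. Let $R_j\subseteq L$ be the local ring at $a=\sigma^jt$. We have $\sigma R_{j-1}=R_j$, and $u\in R_j$ exactly when $j\neq0$. So for $j\neq0$,
\[
Q\in R_{j-1}[Y]\iff Q^\sigma\in R_j[Y]\iff Q\in R_j[Y].
\]
We have $Q\in R_j[Y]$ whenever $|j|$ is large, and therefore for all $j$. In particular both $Q$ and $Q^\sigma$ lie in $R_0[Y]$. Then $y_i$ and $y_i+u$ are integral over $R_0$, so $u\in R_0$. This contradiction proves the claim.

Let $L(y)$ be the rational function field with $\sigma y=y+u$. By the claim, it embeds as a difference field in $\Omega_1$ by $y\mapsto y_1$, and in $\Omega_2$ by $y\mapsto y_2+1$. Pull back the two valuations along these embeddings. We obtain a doubly contracting extension of $K$ in which $y\in\MM_1$ and $y\notin\MM_2$. So $\Phi(s,t)$ fails there, and hence in $K$.

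A model companion would have an $\aleph_1$-saturated model with a large element. That model would have a countably infinite definable set, which is impossible.
\end{proof}

\end{document}
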